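# A local limit theorem for digit sums and the number of Smith numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A composite integer is a Smith number if its digit sum equals the sum of the digit sums of its prime factors. We show that the number of Smith numbers up to $x$ is asymptotic to $x/\sqrt{33\pi\log_{10}x}$, and prove the corresponding formula in every base. The formula comes from a local limit theorem that compares the digit sum with an arbitrary integer valued additive function, uniformly in that function. The main step is a smoothness estimate for the difference between the digit sums of $pm$ and $qm$, obtained by cutting the digits of $m$ into blocks separated by walls that stop the influence of carries.

## 1 Introduction

Fix a base $b\ge2$, let $s(n)$ be the sum of the base $b$ digits of $n$, and put
$$S(n):=\sum_{p^k\|n}k\,s(p).$$
A composite $n$ with $s(n)=S(n)$ is a *Smith number*. The name is due to Wilansky (1982), whose decimal example was $4937775=3\cdot5\cdot5\cdot65837$. Oltikar & Wayland (1983) constructed Smith numbers from prime repunits. McDaniel (1987) proved that there are infinitely many in base 10, and Costello & Lewis (2002) found a further infinite family; see also Guy (2004, B49). These families consist of multiples of repunits, and are very sparse. As far as we know, not even the order of magnitude of the number of Smith numbers up to $x$ has been determined.

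A probabilistic argument suggests the answer. Write
$$\mu:=\frac{b-1}2,\qquad \sigma^2:=\frac{b^2-1}{12},\qquad N:=\log_bx .$$
For a random integer $n\le x$, the sum $s(n)$ is roughly normal with mean $\mu N$ and variance $\sigma^2N$. The same holds for a random prime. Since the logarithms of the prime factors of $n$ add up to $\log n$, one expects $S(n)$ to have this distribution too. If $s(n)$ and $S(n)$ behave independently, they should agree with probability about $(4\pi\sigma^2N)^{-1/2}$.

In this paper, we prove that this is correct (Theorem 4.3): in every base,
$$\#\{n\le x: n\text{ is a Smith number}\}\sim x\sqrt{\frac{3}{\pi(b^2-1)\log_bx}}. \tag{1.1}$$
The independence turns out to have nothing to do with the particular form of $S$. For *every* integer valued additive function $a$, the equation $s(n)=a(n)+k$ has as many solutions, up to an error $o(x/\sqrt N)$, as if $s(n)$ were an independent normal variable confined to the residue class of $n$ modulo $b-1$ (Theorem 3.3). In particular,
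$$\#\{n\le x:s(n)=a(n)+k\}=O\bigl(x/\sqrt{\log x}\bigr),$$
uniformly in $a$ and $k$.

Writing $e(t):=e^{2\pi it}$, Fourier inversion leads to the sums
$$\sum_{n\le x}g(n)e(\theta s(n)),\qquad g\text{ multiplicative},\ |g|\le1. \tag{1.2}$$
For fixed $\theta$ with $(b-1)\theta\notin\mathbb Z$, these are known to be $o(x)$; see Dartyge & Tenenbaum (2005). This is enough to show that the Smith numbers have density zero. For (1.1), we need a bound whose integral over $\theta$ is $O(x/\sqrt{\log x})$, with no loss at all. We know of no earlier bound of this strength, and give one in Theorem 3.1.

The method of Kátai (1986a) and Bourgain, Sarnak & Ziegler (2013) reduces (1.2) to the correlations of $s(pm)$ and $s(qm)$, for primes $p$ and $q$. These correlations have been studied by Schmidt (1983) and by Dartyge & Tenenbaum (2005). Here they must be small uniformly in $\theta$, and for very large primes. In Section 2, we show that every block of $O(\log pq)$ digits of $m$ has a chance, bounded below independently of $p$ and $q$, of smoothing $s(pm)-s(qm)$. For sums of independent variables, the accumulation of such chances goes back to Mineka (1973), and Barbour & Nietlispach (2011) combine it with blocking to prove local limit theorems. In our setting, the blocks must also be made independent of one another, in spite of the carries.

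Section 3 contains the general local approximation, and Section 4 applies it to $S$. Three auxiliary lemmas are proved in Section 5. We do not obtain a rate of convergence in (1.1).

Throughout, $p$ and $q$ are primes, and $\|t\|$ is the distance from $t$ to the nearest integer. Constants may depend on $b$. We often use the congruence $s(n)\equiv n\pmod{b-1}$.

## 2 A block construction for digit sums of multiples

One can isolate a group of digits of $m$ from the carries in the products $pm$ and $qm$ by surrounding it with long strings of zeros. Such strings have probability a negative power of $pq$, which is too small for our purposes. However, a random string of only slightly greater length usually produces an outgoing carry that does not depend on the incoming one, and this is all that is needed.

**Theorem 2.1.** *There are $C,c>0$, depending only on $b$, such that, for all distinct primes $p,q$ not dividing $b$, all real $\theta$ and all $M\ge1$,*
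$$\Bigl|\sum_{m\le M}e\bigl(\theta(s(pm)-s(qm))\bigr)\Bigr|\le CM\exp\Bigl\{-c\,\|(b-1)\theta\|^2\,\frac{\log M}{\log pq}\Bigr\}.$$

*Proof.* By conjugation, we may take $p>q$. Write $h(m):=s(pm)-s(qm)$ and $\delta:=\|(b-1)\theta\|$. Set $K:=480b^2$, and let $L$ be the least integer with $b^L\ge Kp$.

In long multiplication by $r\in\{p,q\}$, every carry lies in $\{0,\dots,r-1\}$. Call $w\in\{0,\dots,b^L-1\}$ a *wall* if, for both values of $r$, the quantity $\lfloor (rw+c')/b^L\rfloor$ is the same for all $c'\in\{0,\dots,r-1\}$. If this fails for $r$, then the interval $(rw,rw+r)$ contains a multiple of $b^L$. These intervals are disjoint subsets of $(0,rb^L)$, so it fails for fewer than $r$ values of $w$. Thus a uniformly chosen $w$ is a wall with probability at least $1-2/K$.

A *cell* is a block of $4L$ digits, regarded as an integer
$$n=w+b^Lz+b^{3L}w',\qquad 0\le w,w'<b^L,\quad 0\le z<b^{2L}.$$
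We call $z$ its *core*, and say that the cell is *sealed* if $w$ and $w'$ are both walls.

Let $m$ be uniformly distributed on an interval $[Ab^{4LJ},(A+1)b^{4LJ})$, with $A\geq 0$ an integer. Its lowest $4LJ$ digits form independent uniform cells $n_1,\dots,n_J$. In a sealed cell, the carry entering the core is determined by $w$, and the carry leaving the cell is determined by $w'$. Hence the digits of $rm$ in the upper $3L$ positions of a sealed cell $n_i$ are the corresponding digits of $rn_i$. None of the remaining digits of $rm$, or of the $rn_i$, depends on the core of any sealed cell. Therefore
$$h(m)=\sum_{i:\ n_i\text{ sealed}}h(n_i)+h_0,$$
where $h_0$ does not depend on the cores of the sealed cells.

Define $\rho(w,w'):=|\mathbb E_z\,e(\theta h(n))|$ if $w$ and $w'$ are walls, the expectation being over a uniform core. Put $\rho(w,w'):=1$ otherwise. Conditioning on everything except the cores of the sealed cells gives
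$$|\mathbb E\,e(\theta h(m))|\le(\mathbb E\rho)^J. \tag{2.1}$$

To bound $\mathbb E\rho$, we make two changes to the core that interact through exactly one carry. Put
$$u:=b^L\lfloor b^L/(2p)\rfloor,\qquad v:=b^{2L},$$
so that $v/4\le pu\le v/2$ and $qu\le v/2$. For a function $F$, write
$$\square F(n):=F(n+u+v)-F(n+u)-F(n+v)+F(n).$$
Let $rn=R+vH$, with $0\le R<v$. The value of $\square$ on the function $n\mapsto s(rn)$ is zero if $R+ru<v$. Otherwise, it is
$$\{s(H+r+1)-s(H+r)\}-\{s(H+1)-s(H)\}. \tag{2.2}$$

Call $n$ *good* if
$$(b-\tfrac14)v\le (pn\bmod b^2v)<bv\qquad\text{and}\qquad (qn\bmod v)<v/2.$$
For good $n$ and $r=q$, we have $R+qu<v$. For $r=p$, we have $R+pu\ge v$ and $H\equiv b-1\pmod{b^2}$. The second brace in (2.2) then equals $1-(b-1)$, and the first equals $1$, because $b\nmid p$. Thus
$$\square h(n)=b-1\qquad\text{for every good }n. \tag{2.3}$$

With $t:=n/(b^2v)$, goodness means that $\{pt\}\in I$ and $\{b^2qt\}\in[0,\frac12)$, where $I$ is an interval of length $1/(4b^2)$. The $l$-th Fourier coefficient of an interval has modulus at most $1/(\pi|l|)$, and $p$ is coprime to $b^2q$. By Parseval's identity, the set of such $t\in[0,1)$ has measure at least
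$$\frac1{8b^2}-\sum_{l\ne0}\frac1{\pi^2l^2b^2pq}\ \ge\ \frac1{8b^2}-\frac1{18b^2}\ >\ \frac1{15b^2}.$$
This set is a union of at most $2b^2p$ intervals. For a uniform cell, $t$ is uniform modulo 1 on the multiples of $1/(b^2v)$. So the cell is good with probability at least $1/(15b^2)-2/K$.

Call a cell *useful* if it is good and sealed, and if $z<b^{2L}-2b^L$. The last condition ensures that $n$, $n+u$, $n+v$ and $n+u+v$ differ only in their cores. A uniform cell is useful with probability at least
$$\frac1{15b^2}-\frac2K-\frac4K-\frac2K=\frac1{20b^2}.$$

Now fix walls $w,w'$, and let $\beta$ be the proportion of cores for which the cell is useful. Choose $\alpha$ so that $\rho=\mathbb E_z\cos2\pi(\theta h(n)-\alpha)$. If $n$ is useful, then by (2.3) the four values of $\|\theta h-\alpha\|$ at $n$, $n+u$, $n+v$ and $n+u+v$ have sum at least $\delta$. Their squares thus have sum at least $\delta^2/4$. Each core occurs in at most four such quadruples, and so
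$$1-\rho\ \ge\ 8\,\mathbb E_z\|\theta h(n)-\alpha\|^2\ \ge\ \beta\delta^2/2 .$$
Averaging over $w$ and $w'$ gives $\mathbb E\rho\le1-\delta^2/(40b^2)$.

Finally, take $J:=\lfloor(\log_bM)/(8L)\rfloor$. Apart from at most $2\sqrt M$ of them, the integers in $[1,M]$ split into intervals to which (2.1) applies. The sum in the theorem is therefore at most
$$M\exp\{-\delta^2J/(40b^2)\}+2\sqrt M$$
in modulus. Since $L=O(\log pq)$ and $\delta\le\frac12$, the theorem follows. ∎

## 3 Approximation by the normal distribution

We first use Theorem 2.1 to bound the sums (1.2) for all $\theta$.

**Theorem 3.1.** *Let $x\ge2$, let $\theta$ be real, and put $\Delta:=\|(b-1)\theta\|^2\log x$. Then, uniformly for multiplicative $g$ with $|g|\le1$,*
$$\Bigl|\sum_{n\le x}g(n)e(\theta s(n))\Bigr|=O\Bigl(x\,\frac{\log^2(2+\Delta)}{1+\Delta}\Bigr).$$

*Proof.* We may assume that $\Delta$ is large, and that $c\le1$ in Theorem 2.1. Define $P$ and $Q$ by
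$$P:=\Delta^2,\qquad \log Q:=\frac{c\Delta}{16\log\Delta}.$$
Since $\Delta\le\frac14\log x$, we have $b<P<Q\le\sqrt x$.

Apply Lemma 5.1, with $F(n):=e(\theta s(n))$ and with $\mathcal P$ the set of all primes in $(P,Q]$. For distinct $p,q\in\mathcal P$ and $M:=x/\max(p,q)$, we have
$$c\,\|(b-1)\theta\|^2\,\frac{\log M}{\log pq}\ \ge\ \frac{c\Delta}{4\log Q}=4\log\Delta .$$
So Theorem 2.1 gives the hypothesis of the lemma, with $B=0$ and $\varepsilon=C\Delta^{-4}$.

By the upper bound sieve (Halberstam & Richert 1974, Theorem 2.2), the number of $n\le x$ with no prime factor in $(P,Q]$ is $O(x\log P/\log Q)$. This is $O(x\Delta^{-1}\log^2\Delta)$. The other two terms in the lemma are $O(x/\Delta)$. ∎

For fixed $\theta$ with $(b-1)\theta\notin\mathbb Z$, the bound is $O(x(\log\log x)^2/\log x)$. Only the factor $(\log\log x)^2$ could be improved, because the values $g(p)$ for $x/2<p\le x$ can be chosen freely.

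Theorem 3.1 shows that only those $\theta$ within $O(N^{-1/2})$ of a multiple of $1/(b-1)$ matter. For these, the digit sum decouples from $g$. For real $\tau$, write
$$U(n):=\exp\bigl\{i\tau(s(n)-\mu N)/\sqrt N\bigr\},\qquad \gamma(\tau):=e^{-\sigma^2\tau^2/2}.$$

**Lemma 3.2.** *Fix $\tau\in\mathbb R$ and $j\in\mathbb Z$. As $x\to\infty$, uniformly for multiplicative $g$ with $|g|\le1$,*
$$\sum_{n\le x}g(n)\,e\Bigl(\frac{jn}{b-1}\Bigr)\bigl(U(n)-\gamma(\tau)\bigr)=o(x).$$

*Proof.* Let $F(n):=e(jn/(b-1))(U(n)-\gamma(\tau))$. Fix $Q>P\ge b$, and let $\mathcal P$ consist of the primes in $(P,Q]$ that are congruent to $1$ modulo $b-1$. For distinct $p,q\in\mathcal P$,
$$F(pm)\overline{F(qm)}=\bigl(U(pm)-\gamma(\tau)\bigr)\bigl(\overline{U(qm)}-\gamma(\tau)\bigr).$$
By Lemma 5.2, the average of this over $m\le x/\max(p,q)$ converges to
$$e^{-\sigma^2\tau^2}\bigl(e^{\sigma^2\tau^2/pq}-1\bigr),$$
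which lies between $0$ and $\sigma^2\tau^2/(pq)$.

Hence Lemma 5.1 applies with $B=\sigma^2\tau^2$ and $\varepsilon=o(1)$. It gives
$$\limsup_{x\to\infty}\ \sup_g\frac1x\Bigl|\sum_{n\le x}g(n)F(n)\Bigr|\le C'\sqrt{\frac{1+B}P}+2\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr).$$
Let $Q\to\infty$, so that the product tends to zero by Dirichlet's theorem, and then let $P\to\infty$. ∎

We can now prove the general local approximation. Let $\varphi$ be the normal density with mean $0$ and variance $\sigma^2$.

**Theorem 3.3.** *As $x\to\infty$, uniformly over all integer valued additive functions $a$ and all integers $k$,*
$$\#\{n\le x:s(n)=a(n)+k\}=\frac{b-1}{\sqrt N}\sum_{\substack{n\le x\\ n-a(n)\equiv k\ (\mathrm{mod}\ b-1)}}\varphi\Bigl(\frac{a(n)+k-\mu N}{\sqrt N}\Bigr)+o\Bigl(\frac x{\sqrt N}\Bigr).$$

*Proof.* To obtain the uniformity, let $x\to\infty$ along any sequence, with $a$ and $k$ depending arbitrarily on $x$. The left hand side is $\int_0^1\Phi(\theta)\,d\theta$, where
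$$\Phi(\theta):=\sum_{n\le x}e\bigl(\theta(s(n)-a(n)-k)\bigr).$$
Divide the circle into the $b-1$ arcs
$$\theta=\frac j{b-1}+\frac\tau{2\pi\sqrt N},\qquad |\tau|\le\frac{\pi\sqrt N}{b-1},\qquad 0\le j\le b-2 .$$
On the $j$-th arc,
$$e(\theta s(n))=e\Bigl(\frac{jn}{b-1}\Bigr)e^{i\tau\mu\sqrt N}U(n).$$
The function $g(n):=e(-\theta a(n))$ is multiplicative. Lemma 3.2 therefore shows that $\Phi(\theta)=\Psi_j(\tau)+o(x)$ for each fixed $\tau$, where
$$\Psi_j(\tau):=\gamma(\tau)\sum_{n\le x}e\Bigl(\frac{j(n-a(n)-k)}{b-1}\Bigr)\exp\Bigl\{-i\tau\,\frac{a(n)+k-\mu N}{\sqrt N}\Bigr\}.$$

On each arc, the quantity $\Delta$ of Theorem 3.1 is a positive constant multiple of $\tau^2$. Thus $|\Phi|/x$ is bounded by an integrable function of $\tau$ that does not depend on $x$. The same is true of $|\Psi_j|/x\le\gamma(\tau)$. By dominated convergence,
$$\int_0^1\Phi(\theta)\,d\theta=\frac1{2\pi\sqrt N}\sum_{j=0}^{b-2}\int_{\mathbb R}\Psi_j(\tau)\,d\tau+o\Bigl(\frac x{\sqrt N}\Bigr).$$
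The integral over $\tau$ produces $\varphi$, and the sum over $j$ produces the congruence condition and the factor $b-1$. ∎

## 4 Smith numbers

In this section, $a$ is a fixed integer valued additive function such that
$$a(p)=s(p)\qquad\text{for every prime }p. \tag{4.1}$$
Its values at higher prime powers are arbitrary. In view of Theorem 3.3, we only need a limit theorem in distribution for $a(n)$.

### 4.1 The digit sums of the prime factors

We use two results of Kátai (1977, 1986b) on the digits of primes; see also Drmota, Mauduit & Rivat (2009), who prove a local limit theorem in that setting. The first is
$$\sum_{p\le y}|s(p)-\mu\log_by|=O\bigl(y(\log y)^{-1/2}\bigr). \tag{4.2}$$
The second is that, for a uniformly chosen prime $p\le y$, as $y\to\infty$,
$$\frac{s(p)-\mu\log_by}{\sqrt{\log_by}}\ \to_d\ \mathcal N(0,\sigma^2). \tag{4.3}$$

We also use Halász's theorem (Tenenbaum 2015, Chapter III.4). For multiplicative $f$ with $|f|\le1$, and for $T\ge1$ and $y\ge3$,
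$$\frac1y\Bigl|\sum_{n\le y}f(n)\Bigr|=O\bigl((1+D)e^{-D}+T^{-1/2}+(\log y)^{-1/2}\bigr), \tag{4.4}$$
where
$$D:=\min_{|t|\le T}\sum_{p\le y}\frac{1-\operatorname{Re}(f(p)p^{-it})}p .$$

**Theorem 4.1.** *Assume (4.1), and let $n$ be uniformly distributed on the integers in $[1,x]$. Then*
$$\Bigl(\frac{a(n)-\mu N}{\sqrt N},\ \ (n-a(n))\bmod(b-1)\Bigr)\ \to_d\ (Z,W),$$
*where $Z\sim\mathcal N(0,\sigma^2)$, $W$ is uniform on the residues modulo $b-1$, and $Z$ and $W$ are independent.*

*Proof.* Fix $\tau\in\mathbb R$ and $0\le j\le b-2$. Define the multiplicative function
$$g(n):=e\Bigl(-\frac{ja(n)}{b-1}\Bigr)\exp\Bigl\{i\tau\,\frac{a(n)-\mu\log_bn}{\sqrt N}\Bigr\}.$$
The mean of $\log(x/n)$ is bounded, so replacing $N$ by $\log_bn$ in the centring makes no difference in the limit. It is therefore enough to show that
$$\frac1x\sum_{n\le x}g(n)\,e\Bigl(\frac{jn}{b-1}\Bigr)\ \to\ \begin{cases}\gamma(\tau),&j=0;\\ 0,&j\ne0.\end{cases} \tag{4.5}$$

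For $j=0$, we apply Lemma 5.3 with $\kappa:=\sigma^2\tau^2/2$. The characteristic functions in (4.3) converge locally uniformly. Evaluating them at $\tau\sqrt{\log y/\log x}$, and using the prime number theorem, gives
$$\sum_{p\le y}g(p)\log p=y\bigl(e^{-\kappa\log y/\log x}+o(1)\bigr)$$
as $y\to\infty$, uniformly in $x\ge y$. This is hypothesis (i) of the lemma.

Next, (4.2) gives
$$\sum_{y/2<p\le y}\frac{|s(p)-\mu\log_bp|}{p}=O\bigl((\log y)^{-1/2}\bigr).$$
Summing over dyadic values of $y$, we obtain
$$\sum_{p\le x^\varepsilon}\frac{|g(p)-1|}p\ \le\ \frac{|\tau|}{\sqrt N}\sum_{p\le x^\varepsilon}\frac{|s(p)-\mu\log_bp|}p=O(|\tau|\sqrt\varepsilon)+o(1).$$
Higher prime powers contribute $o(1)$ by dominated convergence, since $g(p^k)\to1$ for each fixed $p^k$. So hypothesis (ii) also holds, and (4.5) follows for $j=0$.

For $j\ne0$, write $n=n_1n_2$, where every prime factor of $n_1$ divides $b-1$, and $n_2$ is coprime to $b-1$. The function $n_2\mapsto e(jn_1n_2/(b-1))$ is a linear combination of Dirichlet characters $\chi$ modulo $b-1$, with bounded coefficients. Since $\sum1/n_1<\infty$, it suffices to prove that
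$$\sum_{n\le x/n_1}g(n)\chi(n)=o(x)$$
for each fixed $n_1$ and $\chi$.

If $p\equiv1\pmod{b-1}$ is fixed, then $a(p)\equiv1\pmod{b-1}$, and so $g(p)\chi(p)\to\zeta:=e(-j/(b-1))\ne1$. Hence, for any fixed $T$ and $Y$, the quantity $D$ in (4.4), for $f=g\chi$ and $y=x/n_1$, satisfies
$$\liminf_{x\to\infty}D\ \ge\ \min_{|t|\le T}\sum_{\substack{p\le Y\\ p\equiv1\ (\mathrm{mod}\ b-1)}}\frac{1-\operatorname{Re}(\zeta p^{-it})}p .$$
For each $t$, the sum on the right increases to infinity with $Y$. For $t=0$, this is because $\zeta\ne1$. For $t\ne0$, it is because $\sum p^{-1-it}$ converges over these primes, by the prime number theorem in arithmetic progressions. The sums are continuous in $t$, so the divergence is uniform on $[-T,T]$, by compactness. Thus $D\to\infty$ for each $T$, and (4.4) completes the proof. ∎

### 4.2 The counting function

**Theorem 4.2.** *Assume (4.1). As $x\to\infty$, uniformly in $k\in\mathbb Z$,*
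$$\#\{n\le x:s(n)-a(n)=k\}=\frac x{\sqrt{4\pi\sigma^2N}}\Bigl(\exp\Bigl\{-\frac{k^2}{4\sigma^2N}\Bigr\}+o(1)\Bigr).$$

*Proof.* The translates of $\varphi$ are uniformly bounded and equicontinuous. By Theorem 4.1, the main term in Theorem 3.3 is therefore
$$\frac x{\sqrt N}\Bigl(\mathbb E\,\varphi\bigl(Z+k/\sqrt N\bigr)+o(1)\Bigr),$$
uniformly in $k$. The expectation is the $\mathcal N(0,2\sigma^2)$ density at $k/\sqrt N$. ∎

**Theorem 4.3.** *For every $b\ge2$, the number of base $b$ Smith numbers up to $x$ satisfies (1.1). In base 10, it is asymptotic to*
$$\frac{x}{\sqrt{33\pi\log_{10}x}}.$$

*Proof.* Take $a=S$ and $k=0$ in Theorem 4.2, and note that $4\sigma^2=(b^2-1)/3$. The primes all satisfy $s(n)=S(n)$, but removing them changes the count by only $O(x/\log x)$. ∎

Taking $a(n)=\sum_{p\mid n}s(p)$ instead gives the same asymptotic formula for the *hoax numbers*, for which each prime factor is counted only once.

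## 5 Technical bounds

The first lemma is a form of the orthogonality criterion of Kátai (1986a) and Bourgain, Sarnak & Ziegler (2013). Its proof uses Ramaré's weights.

**Lemma 5.1.** *Let $2\le P<Q\le x$, let $\mathcal P$ be a set of primes in $(P,Q]$, and let $E$ be the number of $n\le x$ with no prime factor in $\mathcal P$. Suppose that $|F|\le2$, and that $B,\varepsilon\ge0$ are such that*
$$\Bigl|\sum_{m\le x/\max(p,q)}F(pm)\overline{F(qm)}\Bigr|\le\Bigl(\frac B{pq}+\varepsilon\Bigr)\frac x{\max(p,q)}$$
*for all distinct $p,q\in\mathcal P$. Then, for an absolute constant $C'$ and all multiplicative $g$ with $|g|\le1$,*
$$\Bigl|\sum_{n\le x}g(n)F(n)\Bigr|\le C'x\Bigl(\sqrt{\frac{1+B}P}+\sqrt\varepsilon\,\log Q\Bigr)+2E .$$

*Proof.* Let $\omega(m)$ be the number of primes of $\mathcal P$ dividing $m$. If $\omega(n)\ge1$, and $n$ is not divisible by the square of a prime of $\mathcal P$, then
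$$g(n)F(n)=\sum_{pm=n,\ p\in\mathcal P}\frac{g(p)g(m)F(pm)}{1+\omega(m)} .$$
Both sides are at most $2$ in modulus for every $n$. Only $O(x/P)$ integers $n\le x$ are divisible by such a square. Hence, up to an error of at most $2E+O(x/P)$, the required sum is the sum over $R=2^lP<Q$, $l\geq 0$, of
$$\Sigma_R:=\sum_{m\le x/R}\frac{g(m)}{1+\omega(m)}\sum_{\substack{p\in\mathcal P\cap(R,2R]\\ p\le x/m}}g(p)F(pm).$$
Apply the Cauchy–Schwarz inequality in $m$, and separate the diagonal terms $p=q$. This gives
$$|\Sigma_R|^2=O\Bigl(\frac{x^2}{R^2}\bigl(R+B+\varepsilon R^2\bigr)\Bigr).$$
Taking square roots and summing over the $O(\log Q)$ values of $R$ proves the lemma. ∎

The next lemma is of a known type; see Schmidt (1983) for base 2. We include a proof, in order to have the covariance in every base.

**Lemma 5.2.** *Fix distinct primes $p,q$ not dividing $b$. Let $m$ be uniform on the integers in $[1,M]$, and put $\Lambda:=\log_bM$. As $M\to\infty$, the vector*
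$$\Lambda^{-1/2}\bigl(s(pm)-\mu\Lambda,\ s(qm)-\mu\Lambda\bigr)$$
*converges in distribution to a centred normal vector with variances $\sigma^2$ and covariance $\sigma^2/(pq)$.*

*Proof.* Put $\psi(t):=\{t\}-\frac12$ and $\ell:=\lfloor\Lambda-\log\Lambda\rfloor$. The identity $s(n)=(b-1)\sum_{l\ge1}\{n/b^l\}$ gives, for $r\in\{p,q\}$,
$$s(rm)-\mu\Lambda=(b-1)\sum_{l=1}^{\ell}\psi(rm/b^l)+O(\log\Lambda).$$
The sum depends only on $m$ modulo $b^\ell$, whose law is within $o(1)$ of the uniform in total variation. So we may take $m$ uniform on $\{0,\dots,b^\ell-1\}$.

Let $\xi$ be uniform on $[0,1)$ and independent of $m$. Then $t:=(m+\xi)/b^\ell$ is uniform on $[0,1)$. Replacing $m$ by $m+\xi$ changes the $l$-th term by at most $rb^{-l}$, except on an event of probability at most $rb^{-l}$. The total change is thus bounded in $L^1$. It remains to treat the sums
$$(b-1)\sum_{l=0}^{\ell-1}\psi(b^lrt),\qquad r\in\{p,q\}.$$

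We use the central limit theorem for functions of independent variables (Ibragimov & Linnik 1971, Theorem 18.6.1), applied to the digits of $t$. Let $f$ be periodic and square integrable with mean zero, and let $f_k$ be its conditional expectation given the first $k$ digits. If $\sum_k\|f-f_k\|_2<\infty$, then $\ell^{-1/2}\sum_{l<\ell}f(b^lt)$ is asymptotically normal, with variance
$$\sum_{l\in\mathbb Z}\int_0^1f(t)f(b^{|l|}t)\,dt .$$
Every linear combination $f$ of $\psi(pt)$ and $\psi(qt)$ satisfies $\|f-f_k\|_2=O(b^{-k/2})$, so the two sums are asymptotically jointly normal. Finally,
$$\int_0^1\psi(kt)\psi(k't)\,dt=\frac{\gcd(k,k')^2}{12kk'},\qquad \frac{(b-1)^2}{12}\sum_{l\in\mathbb Z}b^{-|l|}=\sigma^2,$$
and these give the stated variances and covariance. ∎

The last lemma is an instance of Wirsing's integral equation method for mean values of multiplicative functions; compare Granville & Soundararajan (2001).

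**Lemma 5.3.** *Fix $\kappa\ge0$. For each $x$, let $g=g_x$ be multiplicative with $|g|\le1$. Suppose that*

*(i) $\sum_{p\le y}g(p)\log p=y^{1-\kappa/\log x}+o(y)$ as $y\to\infty$, uniformly in $x\ge y$;*

*(ii) $\lim_{\varepsilon\to0}\limsup_{x\to\infty}\sum_{p^k\le x^\varepsilon}|g(p^k)-1|/p^k=0$.*

*Then $x^{-1}\sum_{n\le x}g(n)\to e^{-\kappa}$.*

*Proof.* Write $G(y):=\sum_{n\le y}g(n)$ and $\lambda:=\kappa/\log x$. We use $\sum_{n\le y}\log(y/n)\le y$ and $\log n=\sum_{p^k\|n}\log p^k$, followed by (i). Uniformly in $1\le y\le x$, this gives
$$\begin{aligned}G(y)\log y&=\sum_{m\le y}g(m)\sum_{p\le y/m}g(p)\log p+O(y)\\&=y^{1-\lambda}\sum_{m\le y}g(m)m^{\lambda-1}+o(y\log x).\end{aligned}$$
By partial summation, the last sum equals $\int_1^yG(t)t^{\lambda-2}\,dt+O(1)$. Hence the bounded function $\phi(u):=G(x^u)x^{-u}e^{\kappa u}$ satisfies
$$u\phi(u)=\int_0^u\phi(v)\,dv+o(1),$$
uniformly for $0\le u\le1$.

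Put $\bar\phi(u):=u^{-1}\int_0^u\phi(v)\,dv$. For fixed $\varepsilon>0$, the last display shows that $\bar\phi'(u)=o(1)$, uniformly for almost all $u\in[\varepsilon,1]$. Therefore
$$\phi(1)=\bar\phi(1)+o(1)=\bar\phi(\varepsilon)+o(1).$$
On the other hand,
$$|G(y)-\lfloor y\rfloor|\le y\sum_{p^k\le y}\frac{|g(p^k)-1|}{p^k}.$$
By (ii), it follows that $\limsup_{x\to\infty}|\bar\phi(\varepsilon)-1|\to0$ as $\varepsilon\to0$. Thus $\phi(1)\to1$, as required. ∎
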